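\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Interior points of typical self-affine sets]{Interior points of typical self-affine sets\\ beyond the norm bound $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d,m\ge2$. We prove that for Lebesgue almost every affine iterated function system $\{T_ix+a_i\}_{i=1}^m$ on $\R^d$ with $\sum_i|\det T_i|>1$ and $\|T_i\|\le m^{-1/(md+m-2)}$, the attractor has non-empty interior, and keeps it under small perturbations of the maps. The threshold on the determinants is sharp. The bound on the norms is at least $2^{-1/4}$, tends to $1$ as $m$ or $d$ grows, and may be replaced by a weak bunching condition. The main tool, valid for all contractions, is that a multiple form of transversality holds automatically at almost every supercritical parameter.
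\end{abstract}
\maketitle

\section{Introduction}

This paper finds the threshold at which typical self-affine sets acquire interior points, in a range of contractions that goes well beyond the reach of the classical transversality method.

Throughout, $d\ge2$ and $m\ge2$. Put $M=m(d^2+d)$ and let $\Omega\subset\R^M$ be the open set of tuples $\theta=(T_1,\dots,T_m,a_1,\dots,a_m)$, where the $T_i$ are invertible $d\times d$ matrices with $\|T_i\|<1$ and $a_i\in\R^d$. Each $\theta$ defines an iterated function system (IFS) $f_i(x)=f_i^\theta(x)=T_ix+a_i$. Its attractor, or self-affine set, is the non-empty compact set with $K^\theta=\bigcup_if_i(K^\theta)$; see \cite{Hu}. Let $\Sigma=\{1,\dots,m\}^\N$, with shift $\sigma$, and $\Sigma_n=\{1,\dots,m\}^n$. For $I=i_1\dots i_n$ write $f_I=f_{i_1}\circ\dots\circ f_{i_n}$ and $T_I=T_{i_1}\cdots T_{i_n}$, and let $[I]\subset\Sigma$ be the corresponding cylinder. The coding map $\pi(\omega)=\pi^\theta(\omega)=\lim_nf_{\omega|n}(0)$ sends $\Sigma$ onto $K^\theta$.

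If $\sum_i|\det T_i|<1$, then $K^\theta$ is Lebesgue null. For fixed matrices with $\|T_i\|<1/2$, Falconer \cite{Fa} and Solomyak \cite{So} found the dimension of $K^\theta$ for almost all translations, and Jordan, Pollicott and Simon \cite{JPS} showed that $K^\theta$ almost surely has positive measure when $\sum_i|\det T_i|>1$. Feng and Feng \cite{FF} obtained interior points under the same norm bound and stronger conditions on the determinants, for instance $\sum_i|\det T_i|^2>1$ for commuting matrices. They conjectured that $\sum_i|\det T_i|>1$ is enough.

The bound $1/2$ makes $\pi(\omega)-\pi(\tau)$ a submersion of the translations whenever $\omega_1\ne\tau_1$. It is a severe restriction: together with $\sum_i|\det T_i|>1$ it forces $m>2^d$. Beyond it one cannot allow all matrices. For example, if $d=m=2$ and $T_1=T_2$ is $0.8$ times the identity, the attractor always lies on a line. The natural question is therefore what happens for almost every $\theta$.

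We say that $\theta$ has the \emph{covering property} if there are an open ball $B$ and $n\ge1$ such that
\begin{equation}\label{cover}
\overline B\subset\bigcup_{I\in\Sigma_n}f_I(B).
\end{equation}
Iterating \eqref{cover} gives $B\subset K^\theta$. Moreover \eqref{cover} survives all $C^1$-small perturbations of the maps, affine or not.

Fix a probability vector $p=(p_1,\dots,p_m)$ with positive entries. Let $\nu=p^\N$ and $H=-\sum_ip_i\log p_i$. If $\alpha_1\ge\dots\ge\alpha_d$ denote singular values, the Lyapunov exponents are the $\nu$-almost sure limits $\chi_j=-\lim\frac1n\log\alpha_j(T_{\omega|n})$. Thus $0<\chi_1\le\dots\le\chi_d$ and $\chi:=\sum_j\chi_j=-\sum_ip_i\log|\det T_i|$. Set
\[
q=(m-1)(d+1).
\]
Our main result is as follows.

\begin{thm}\label{main}
Lebesgue almost every $\theta\in\Omega$ for which $H>\chi$ and $\chi_d<q\chi_1$ has the covering property. In particular, $K^\theta$ has non-empty interior.
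\end{thm}

\begin{cor}\label{cor}
Almost every $\theta\in\Omega$ with $\sum_i|\det T_i|>1$ that satisfies one of the following conditions has the covering property:
\begin{itemize}
\item[(i)] $\|T_i\|\le m^{-1/(md+m-2)}$ for all $i$;
\item[(ii)] $\|T_i\|^{q}\,\|T_i^{-1}\|<1$ for all $i$.
\end{itemize}
\end{cor}

The bound in (i) is always at least $2^{-1/4}>0.84$, and it exceeds any given $r<1$ for all but finitely many pairs $(d,m)$. In particular, when $d\ge2$ the conjecture of \cite{FF} holds for almost every tuple of matrices, with $0.84$ in place of $1/2$. Since $q\ge3$, condition (ii) is weaker than the usual bunching condition $\|T_i\|^2\|T_i^{-1}\|<1$. It covers all nearly conformal systems, however weakly they contract.

The next theorem replaces the norm bound, and has no restriction on the contractions. Write $\mu=\pi_*\nu$, and let $\nu=\int\nu_x\,d\mu(x)$ be the disintegration of $\nu$ over the fibres of $\pi$.

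\begin{thm}\label{jets}
For almost every $\theta\in\Omega$ with $H>\chi$, the measure $\mu$ is absolutely continuous, and there is a subspace $U\subset\R^M$ of dimension $qd$ with the following property. Let $\zeta(\omega)\in\Hom(U,\R^d)$ be the derivative of $\pi^\theta(\omega)$ with respect to $\theta$ along $U$. For $\mu$-almost every $x$, the law of $\zeta$ under $\nu_x$ is carried by no proper algebraic subset of $\Hom(U,\R^d)$.
\end{thm}

Informally, $q+1$ codings of a typical point can be moved independently. The number $qd=M-(d^2+d)$ is best possible, because a change of coordinates moves all codings of a point together.

The inequality $\chi_d<q\chi_1$ is needed only for the bootstrap in Section \ref{S7}. We expect that it is superfluous, but have not been able to remove it. Our results also say nothing about a prescribed tuple of matrices, or about $d=1$.

Let us mention some related work. Without the bound $1/2$, the dimension of self-affine sets was determined in the plane by Hochman and Rapaport \cite{HR}; for $\R^d$ see the recent preprint \cite{LPZ}. Absolute continuity without transversality was proved for typical self-similar measures on the line in \cite{SSS}. Interior points are known for special families, such as two maps with a common linear part \cite{Sh,DJK,HS}, and for randomly perturbed self-similar sets on the line \cite{DSSS,BR}. Inclusions like \eqref{cover} underlie blenders \cite{BD} and the stable intersections of Moreira and Yoccoz \cite{MY}, whose method Takahashi \cite{Ta} adapted to projections of self-similar sets. That method uses an unbounded number of parameters, whereas we have only $M$.

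Here is an outline of the proofs. When $H>\chi$, many of the graphs $\theta\mapsto\pi^\theta(\omega)$ pass through a typical point. They may be tangent, but in a suitable space of jets they leave the point in all horizontal directions. A theorem of De Philippis, Marchese, Merlo, Pinamonti and Rindler \cite{DM} then gives absolute continuity. Next we compare codings whose cylinders have different orientations, and show that a deformation which moves all codings together is a change of coordinates. This leads to Theorem \ref{jets}, and to a subsystem with uniform transversality.

The last step is a bootstrap. By an $L^2$ estimate, the natural approximations of the density misbehave only on a set of small positive codimension. If a substantial part of the preimages of a point lies in such a set, then $q+1$ independent coincidences occur. This multiplies the logarithm of the measure by $q+1$, and the logarithm of the scale only by about $1+\chi_d/\chi_1$. After finitely many rounds the codimension exceeds $d$, and the bad set is almost surely empty. We use the broad--narrow decomposition of Bourgain and Guth \cite{BG}, Tsujii's idea of counting non-transversal pairs \cite{Ts}, and a variant of the oscillatory integral in \cite[Proposition 3.3]{FF}.

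Section \ref{S2} collects preliminaries. Theorem \ref{jets} is proved in Sections \ref{S3} and \ref{S4}. The subsystem is constructed in Section \ref{S5} and estimated in Section \ref{S6}. Section \ref{S7} contains the proofs of Theorem \ref{main} and Corollary \ref{cor}.

\section{Preliminaries}\label{S2}

We write $|E|$ for Lebesgue measure. Phrases such as ``is a function of'' are understood modulo null sets, and we omit routine checks of measurability.

\subsection{Invariant fields of subspaces}
Call $\theta$ \emph{regular} if the Zariski closure of the group generated by the $T_i$ contains $\mathrm{SL}_d(\R)$, and $\sum_jn_j\chi_j\ne0$ for all integers $n_j$ with $\sum_jn_j\neq0$. The first condition holds for almost every tuple of matrices, and is unaffected by replacing every $T_i$ with $tT_i$. This replacement subtracts $\log t$ from each $\chi_j$, so the second condition holds for all but countably many $t$. Hence almost every $\theta$ is regular. By the theorem of Gol'dsheid and Margulis \cite{GM}, the first condition implies $\chi_1<\dots<\chi_d$. We assume it in this subsection.

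A \emph{field} is a measurable map $\omega\mapsto V(\omega)$ from $\Sigma$ to the subspaces of a finite-dimensional representation of $\mathrm{GL}_d(\R)$. It is \emph{invariant} if $V(\omega)=T_{\omega_1}V(\sigma\omega)$ almost everywhere. Since $\nu$ is invariant and ergodic, either of the two inclusions implies equality, and then $\dim V$ is constant.

Over the two-sided shift, Oseledets' theorem splits the representation according to growth rates. Every invariant field, even one that depends on the two-sided sequence, is the direct sum of its intersections with the Oseledets subspaces. For $\R^d$ these subspaces are lines $L_1,\dots,L_d$. So there are finitely many invariant fields in $\R^d$, each a sum of some of the $L_j$. We call $0$ and $\R^d$ trivial.

\begin{lem}\label{atoms}
The law of a non-trivial invariant field $V$ in $\R^d$, defined on $\Sigma$, has no atoms.
\end{lem}
\begin{proof}
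The law $\lambda$ of $V$ satisfies $\lambda=\sum_ip_i(T_i)_*\lambda$. If it has atoms, those of maximal mass form a finite set invariant under all $T_i^{-1}$, and hence under $\mathrm{SL}_d(\R)$. This is impossible.
\end{proof}

\subsection{Fibres of the coding map}
Given $\omega_1$, the points $\pi(\omega)$ and $\pi(\sigma\omega)$ determine each other. Consequently, for almost every $\omega$,
\begin{equation}\label{fibre}
\nu_{\pi\omega}([\omega_1])>0\quad\text{and}\quad
\sigma_*\big(\nu_{\pi\omega}(\,\cdot\mid[\omega_1])\big)=\nu_{\pi\sigma\omega}.
\end{equation}

\begin{lem}\label{entropy}
If $H>\chi$, then $\omega_1$ is not a function of $\pi(\omega)$.
\end{lem}
\begin{proof}
Let $Y_n=f_{\omega|n}(Y_0)$, where $Y_0$ is uniform in a ball and independent of $\omega$. Writing $h$ for differential entropy and $\mathrm I$ for mutual information, we have $h(Y_n)=h(Y_{n-1})-\chi+\mathrm I(\omega_1;Y_n)$. Since $Y_n\to\pi(\omega)$, if $\omega_1$ were a function of $\pi(\omega)$ then $\mathrm I(\omega_1;Y_n)\to H$ by lower semicontinuity. Thus $h(Y_n)\to\infty$, although the $Y_n$ are uniformly bounded.
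\end{proof}

\subsection{Horizontal curves}
Let $\lambda$ be a finite measure on a Carnot group. Its \emph{decomposability bundle} \cite{DM}, modelled on that of Alberti and Marchese \cite{AM}, is a field of homogeneous subgroups with the following property. Whenever an average of length measures on Borel pieces of horizontal curves is absolutely continuous with respect to $\lambda$, almost every curve is tangent to the bundle at almost every point of its piece. The two main theorems of \cite{DM} state that every Lipschitz function is differentiable along this bundle $\lambda$-almost everywhere, and that $\lambda$ is absolutely continuous with respect to Haar measure if every Lipschitz function is Pansu differentiable $\lambda$-almost everywhere. Hence \emph{a measure whose bundle is the whole group almost everywhere is absolutely continuous}. The Euclidean case is due to De Philippis and Rindler \cite{DR}.

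We need a special case. Fix positive integers $n_1,\dots,n_d$. For a smooth curve $x=(x^1,\dots,x^d)$ in $\R^d$ put
\[
\hat x(s)=\big(s,(\partial^lx^i(s))_{1\le i\le d,\ 0\le l<n_i}\big),\qquad
x^+(s)=(\partial^{n_i}x^i(s))_{1\le i\le d}.
\]

\begin{lem}\label{carnot}
Let $x$ be a random smooth curve, and let $s$ be independent of $x$ and uniform in a bounded Borel set of positive length. Suppose that, almost surely, the conditional law of $x^+(s)$ given $\hat x(s)$ is carried by no affine hyperplane. Then the law of $\hat x(s)$ is absolutely continuous.
\end{lem}
\begin{proof}
Denote the coordinates of $\hat x$ by $s,y_{i,l}$. The vector fields
\[
X_0=\partial_s+\sum_i\sum_{l<n_i-1}y_{i,l+1}\,\partial_{y_{i,l}},\qquad X_i=\partial_{y_{i,n_i-1}}\quad(1\le i\le d)
\]
form a left-invariant horizontal frame of a Carnot group whose Haar measure is Lebesgue measure. The curve $\hat x$ is horizontal, with tangent $X_0+\sum_ix^+_i(s)X_i$. By hypothesis these tangents span the horizontal space at almost every point, so the decomposability bundle of the law of $\hat x(s)$ is the whole group.
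\end{proof}

\section{Absolute continuity}\label{S3}

\begin{pro}\label{ac}
For almost every $\theta\in\Omega$ with $H>\chi$, the measure $\mu$ is absolutely continuous, and no non-trivial invariant field in $\R^d$ is a function of $\pi(\omega)$.
\end{pro}

\begin{proof}
Fix contracting matrices $T_i$ that satisfy the first condition of regularity. Fix vectors $b_{i,l}\in\R^d$, $0\le l<d$, such that $(b_{i,l}-b_{j,l})_l$ is a basis whenever $i\ne j$. Consider the curve
\[
\theta(s)=\Big((s^dT_i)_i,\ \big(\textstyle\sum_{l<d}b_{i,l}s^l\big)_i\Big),\qquad 0<s<1.
\]
By Fubini's theorem it suffices to prove the assertion for almost every $s$ at which $H>\chi$. The invariant fields in $\R^d$ do not depend on $s$. The curves $x_\omega(s)=\pi^{\theta(s)}(\omega)$ extend analytically to $(-1,1)$.

\emph{Step 1.} Fix such an $s$ and put $x=x_\omega(s)$. For a pair $(\tau,\tau')$ write $g=x_\tau-x_{\tau'}$. Let $F_n(\omega)$ be the smallest subspace containing $g(s),g'(s),\dots,g^{(n)}(s)$ for $\nu_x\times\nu_x$-almost every pair. Then $F_0=0$, and $F_n$ is a function of $x$. Prefixing a letter $i$ to both sequences replaces $g(t)$ by $t^dT_ig(t)$. By \eqref{fibre} and Leibniz's rule, $F_n(\omega)\supset T_{\omega_1}F_n(\sigma\omega)$, so $F_n$ is invariant.

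By Lemma \ref{entropy}, pairs with $\tau_1\ne\tau_1'$ have positive probability. For such a pair the first $d$ Taylor coefficients of $g$ at $0$ span $\R^d$. By analyticity, so do the derivatives of $g$ at $s$. Hence $F_n=\R^d$ for large $n$.

\emph{Step 2.} Let $V(\omega)$ be the smallest subspace of $\bigoplus_{n\ge1}F_n/F_{n-1}$ that contains $(g^{(n)}(s)\bmod F_{n-1})_n$ for almost every pair. Again by \eqref{fibre} and Leibniz's rule, $V$ is invariant. The Oseledets splitting identifies the direct sum equivariantly with $\R^d=\bigoplus_jL_j$, so $V$ is a sum of some of the $L_j$. By the definition of $F_n$, it projects onto each $F_n/F_{n-1}$. Therefore $V$ is the whole space.

\emph{Step 3.} Let $\mathbf V$ be the list of all invariant fields in $\R^d$ that are functions of $x_\omega(s)$. There are countably many possibilities for $\mathbf V$ and $(F_n)$, so we may restrict $s$ to a set $\mathcal I$ of positive length on which neither depends on $s$. Let $\nu'$ be the conditional measure of $\nu$ given a typical value of $\mathbf V(\omega)$. Under $\nu'$ the subspaces $F_n$ are constant. For almost every $s\in\mathcal I$, the conditional measures of $\nu'$ given $x_\omega(s)$ are still the $\nu_x$.

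Choose linear coordinates $x^i$ and positive integers $n_i$ such that
\[
F_n=\{x: x^i=0\text{ whenever }n_i>n\}.
\]
For $l<n_i$, the derivative $\partial^lx^i_\omega(s)$ is constant on almost every fibre. Thus conditioning on $\hat x_\omega(s)$ is the same as conditioning on $(s,x_\omega(s))$, and Step 2 verifies the hypothesis of Lemma \ref{carnot}. It follows that $(s,x_\omega(s))$ has an absolutely continuous law.

So, for almost every $s\in\mathcal I$, almost all conditional measures of $\mu$ given $\mathbf V$ are absolutely continuous, and hence so is $\mu$. These conditional measures live on disjoint sets, only countably many of which can have positive Lebesgue measure. Therefore the law of $\mathbf V$ is atomic, and its members are trivial by Lemma \ref{atoms}.
\end{proof}

\section{The proof of Theorem \ref{jets}}\label{S4}

In this section $\theta$ is regular and satisfies the conclusions of Proposition \ref{ac}. Let $\rho$ be the density of $\mu$. We begin with a rigidity statement.

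\begin{lem}\label{rigid}
The vectors $v\in\R^M$ for which $\partial_v\pi(\omega)$ is a function of $\pi(\omega)$ form a subspace of dimension at most $d^2+d$.
\end{lem}

\begin{proof}
Let $v$ be such a vector and denote $\partial_v$ by a dot. Write $\dot\pi=X\circ\pi$, with $X:\R^d\to\R^d$ bounded and Borel, and let $S=\{\rho>0\}$. Up to null sets $f_I(S)\subset S$, and
\begin{equation}\label{cohom}
X\circ f_I=T_IX+\dot f_I\quad\text{almost everywhere on }S.
\end{equation}
It suffices to show that $X$ agrees $\mu$-almost everywhere with an affine map $A$. Indeed, then $\dot f_i=A\circ f_i-T_iA$, so $v$ is a linear function of $A$.

Write $\Delta_hX(y)=X(y+h)-X(y)$. Below, $n$ is a constant or a stopping time, $I=\omega|n$, $x=\pi(\omega)$ and $y=\pi(\sigma^n\omega)$. Thus $y$ has law $\mu$ and is independent of $I$. For $e\in\R^d$, $r>0$ and $h=rT_I^{-1}e$, formula \eqref{cohom} gives, almost surely,
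\begin{equation}\label{diff}
\Delta_{re}X(x)=T_I\Delta_hX(y)+\dot T_Ih\qquad\text{if }y+h\in S.
\end{equation}

\emph{Step 1. For all $e\in\R^d$ and $0<\eps<1$,}
\begin{equation}\label{almostlip}
\mu\{x:|\Delta_{re}X(x)|>r^{1-\eps}\}\to0\qquad\text{as }r\to0.
\end{equation}
Let $\xi(\omega)$ be the unit covector, unique up to sign, with $|\xi(\omega)T_{\omega|j}|=e^{-\chi_dj+o(j)}$. Take $n=\lfloor(1-\eps/3)\chi_d^{-1}\log(1/r)\rfloor$. Then $h\to0$ almost surely. By continuity of translation in $L^1$, we have $y+h\in S$ with probability tending to $1$. Moreover
\[
|\xi(\omega)\dot T_Ih|=r\Big|\sum_{j=1}^n\xi(\omega)T_{\omega|j-1}\dot T_{\omega_j}T_{\omega|j}^{-1}e\Big|\le r^{1-o(1)}.
\]
So \eqref{diff} gives $|\xi(\omega)\Delta_{re}X(x)|\le r^{1-\eps/2}$ with probability tending to $1$.

The largest subspace killed by $\xi(\tau)$ for $\nu_x$-almost every $\tau$ is proper and is a function of $x$. By \eqref{fibre} it is an invariant field, so it is zero. Hence $\inf_{|w|=1}\int|\xi(\tau)w|\,d\nu_x(\tau)>0$ for almost every $x$. Since $\Delta_{re}X(x)$ depends only on $x$, \eqref{almostlip} follows.

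\emph{Step 2.} Let $\mathcal C$ be the set of lines $\ell\subset\R^d$ through the origin such that, for every $h\in\ell$, the function $\Delta_hX\bmod\ell$ is almost everywhere constant on $S\cap(S-h)$. We claim that $\mathcal C$ is Zariski dense in projective space. By \eqref{cohom} it is invariant under each $T_i^{-1}$, so it is enough to find one line.

By Oseledets' and Fubini's theorems, there is $e$ with $|T_{\omega|j}^{-1}e|=e^{\chi_dj+o(j)}$ almost surely. Let $n$ be the first time at which $h=rT_{\omega|n}^{-1}e$ has length at least $1$. For small $r$ we have $1\le|h|\le C$, and $n\sim\chi_d^{-1}\log(1/r)$ almost surely. Fix $t\in\R$. By Step 1, with probability tending to $1$,
\[
|h\wedge T_I^{-1}\Delta_{tre}X(x)|\le r\,\|{\wedge^2}T_I^{-1}\|\,|e|\,r^{1-\eps}\le r^{1-\chi_{d-1}/\chi_d-\eps-o(1)}.
\]
This tends to zero if $\eps$ is small. By \eqref{diff}, on the event $y+th\in S$, the difference between $h\wedge\Delta_{th}X(y)$ and a quantity depending only on $I$ tends to zero in probability. Using two independent copies of $y$, we get $\mathbb E\,\psi_t(h)\to0$, where
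\[
\psi_t(h)=\iint_{(S-th)^2}\big|h\wedge\big(\Delta_{th}X(y)-\Delta_{th}X(y')\big)\big|\,d\mu(y)\,d\mu(y').
\]
Each $\psi_t$ is continuous, because $\mu$ is absolutely continuous. If $h_0$ lies in the support of a weak limit point of the laws of $h$, then $\psi_t(h_0)=0$ for all $t$. Thus $\R h_0\in\mathcal C$.

\emph{Step 3.} Let $h\in\ell$ and $h'\in\ell'$, where $\ell,\ell'\in\mathcal C$ are distinct. For almost every $y$ such that $y,y+h,y+h',y+h+h'\in S$, the vector $\Delta_h\Delta_{h'}X(y)$ lies in $\ell\cap\ell'$, so it vanishes. Choose $2d$ distinct lines in $\mathcal C$ that form two bases. Expand arbitrary vectors $h$ and $h'$ in the first and second basis respectively, and telescope. This gives $\Delta_h\Delta_{h'}X(y)=0$ for almost every $y$ such that $(d+1)^2$ specified translates of $y$, all within $C(|h|+|h'|)$ of $y$, lie in $S$.

We finish with the majority argument of \cite{BLR}. Let $B$ be a sufficiently small ball around a density point of $S$. For $|h|,|h'|\le\operatorname{diam}B$, we have $\Delta_hX(y)=\Delta_hX(y+h')$ for all $y\in B$ outside a set of relative measure as small as we wish. Averaging over $h'$ shows that $\Delta_hX$ takes a single value $\lambda(h)$ on at least nine tenths of $B$. The identity $\Delta_{h+h'}X(y)=\Delta_hX(y)+\Delta_{h'}X(y+h)$ shows that $\lambda$ is additive near $0$. Being bounded, it is linear there. By Fubini's theorem, $X$ agrees with an affine map on a set $Z$ with $\mu(Z)>0$.

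By the martingale convergence theorem, there are words $I$ for which $\mu(f_I^{-1}Z)$ is arbitrarily close to $1$. By \eqref{cohom}, $X$ agrees with an affine map $A_I$ almost everywhere on $S\cap f_I^{-1}Z$. Any two $A_I$ with $\mu(f_I^{-1}Z)>1/2$ agree on a set of positive Lebesgue measure, so they are equal. Hence $X$ is affine $\mu$-almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jets}]
Let $z(\omega)\in\Hom(\R^M,\R^d)$ be the full derivative of $\pi^\theta(\omega)$. Let $Z_x$ be the smallest algebraic set that carries the law of $z$ under $\nu_x$. If $\pi(\tau)=\pi(\omega)$, then $z(i\tau)-z(i\omega)=T_i(z(\tau)-z(\omega))$. So \eqref{fibre} gives
\[
Z_{\pi\omega}-z(\omega)\supset T_{\omega_1}\big(Z_{\pi\sigma\omega}-z(\sigma\omega)\big).
\]
Consequently, for each $r$, the polynomials of degree at most $r$ that vanish on $Z_{\pi\omega}-z(\omega)$ form an invariant field. By regularity, spaces of homogeneous polynomials of different degrees have no Lyapunov exponent in common. So this field is spanned by homogeneous polynomials.

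Thus $Z_x$ is a cone with vertex $z(\omega)$ for $\nu_x$-almost every $\omega$. These vertices are Zariski dense in $Z_x$. Hence $Z_x$ contains the line through any two of its points, and is an affine subspace.

Its linear part $V$ is an invariant field in $\R^d\otimes(\R^M)^*$, so $V=\bigoplus_jL_j\otimes W_j$. The subspaces $W_j$ are shift-invariant, hence constant. For each $w\in(\R^M)^*$, the invariant field
\[
\{e:e\otimes w\in V\}=\bigoplus_{j:\,w\in W_j}L_j
\]
is a function of $x$, so it is trivial. Therefore all $W_j$ equal a single space $W$, and $V=\R^d\otimes W$. Its annihilator $W^\perp\subset\R^M$ is the space in Lemma \ref{rigid}. Since $M-(d^2+d)=qd$, there is a subspace $U$ of dimension $qd$ with $U\cap W^\perp=0$. Restriction to $U$ maps $Z_x$ onto $\Hom(U,\R^d)$, which proves the theorem.
\end{proof}

\section{A transversal subsystem}\label{S5}

We now turn Theorem \ref{jets} into an estimate that holds at every point and at all nearby parameters. Given a set $\cA$ of words of equal length and a probability vector $(w_i)_{i\in\cA}$, regard the elements of $\cA$ as letters, and put
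\[
\cL_ig=w_i|\det T_i|^{-1}\,g\circ f_i^{-1},\qquad \cL=\sum_{i\in\cA}\cL_i.
\]
These operators depend on $\theta$, and $\cL$ preserves integrals.

\begin{pro}\label{sub}
Suppose that $\theta_0$ satisfies the conclusions of Theorem \ref{jets} and that $\chi_d<q\chi_1$ at $\theta_0$. Then there are $\cA$ and $(w_i)$, an open ball $\Theta_1$ centred at $\theta_0$, closed balls $D\subset\operatorname{int}D_1$ centred at $0\in\R^d$, numbers $\Lambda>1$ and $0<u<q$, and a class of \emph{transversal} tuples $(i_0,\dots,i_j)$ of letters, $0\le j\le q$, as follows. Single letters are transversal, and transversality of pairs is symmetric. Moreover, for all $\theta\in\Theta_1$:
\begin{itemize}
\item[(a)] $f_i(D)\subset\operatorname{int}D$, $\|T_i\|\le\Lambda^{-1/u}$ and $\|T_i^{-1}\|\le\Lambda$ for $i\in\cA$.
\item[(b)] Let $(i_0,\dots,i_j)$ be transversal, with $j\ge1$. There is a surjective linear map $A:U\to\R^{jd}$, depending only on this tuple, with the following property. If $I_l$ is a word over $\cA$ beginning with $i_l$ and $y_l\in D_1$, the derivative along $U$ of
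\[
\Psi(\theta)=\big(f^\theta_{I_l}(y_l)-f^\theta_{I_0}(y_0)\big)_{l=1}^j
\]
differs from $A$ by at most half the least singular value of $A$.
\item[(c)] If $(i_0,\dots,i_j)$ is transversal and $j<q$, the set $\mathcal N$ of letters $i$ for which $(i_0,\dots,i_j,i)$ is not transversal satisfies $\sum_{i\in\mathcal N}\cL_i\one_D\le1/(2q)$ everywhere.
\end{itemize}
\end{pro}

\begin{proof}
We work at $\theta_0$ until the last paragraph. Choose $D$ and $D_1$ so large that every $f_i$ maps each of them into its interior. Let $\varrho<1$ bound the norms $\|T_i\|$. Let $\zeta(I,y)$ be the derivative of $f_I^\theta(y)$ along $U$, and put $\zeta_I=\zeta(I,0)$. For $y\in D_1$ these derivatives are uniformly bounded, and
\begin{equation}\label{cocycle}
\zeta(II',y)=T_I\zeta(I',y)+\zeta(I,f_{I'}(y)),\qquad
\|\zeta(II',y)-\zeta_I\|\le C|I|\varrho^{|I|}.
\end{equation}
The same bound holds for $\zeta(\omega)-\zeta_I$ when $\omega\in[I]$.

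Below, $P$ is a polynomial of degree at most $d$ on $\Hom(U,\R^d)$. Its norm $\|P\|$ is the largest supremum of a homogeneous component of $P$ on the unit ball of the operator norm. Write $\cM_Ig=p_I|\det T_I|^{-1}g\circ f_I^{-1}$, where $p_I=\nu([I])$, and $\cM=\sum_{i=1}^m\cM_i$. Then $\cM\rho=\rho$ and $\nu_x([I])=\cM_I\rho(x)/\rho(x)$.

\emph{Step 1: one block.} By Theorem \ref{jets} and compactness, $\inf_{\|P\|=1}\int|P(\zeta)|\,d\nu_x>0$ for almost every $x$. So there is $\delta_0>0$ such that $\sup_{\|P\|=1}\nu_x\{|P(\zeta)|\le3\delta_0\}<1$ on a set of positive $\mu$-measure. Choose $k$ so large that, for $|I|=k$ and $\|P\|=1$, the error in \eqref{cocycle} changes the value of $P$ by at most $\delta_0$. For a function $\phi\ge0$ define
\[
\Phi_1^\phi=\max_{\|P\|=1}\ \sum_{I\in\Sigma_k,\ |P(\zeta_I)|\le2\delta_0}\frac{\cM_I\phi}{\phi},\qquad
\Phi_2^\phi=\frac{\cM^k\phi}{\phi}.
\]
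The maximum is effectively over finitely many subsets of $\Sigma_k$. We have $\Phi_1^\rho\le\Phi_2^\rho=1$ $\mu$-almost everywhere, and $\int\log\Phi_1^\rho\,d\mu<-2b$ for some $b>0$.

Choose $C_k>1$ such that composition with any of the affine maps $\zeta\mapsto T_I\zeta+\zeta(I,y)$, where $I\in\Sigma_k$ and $y\in D_1$, reduces $\|P\|$ by a factor at most $C_k$. Choose $\kappa\in(0,1)$ with $C_k^{-\kappa(q+1)}>\varrho^k$.

\emph{Step 2: a continuous weight.} Fix $0<t<(\sum_ip_i|\det T_i|^{-1})^{-1}$. If $\phi_0\ge0$ is continuous, compactly supported and positive on $D_1$, then $\phi=(1-t)\sum_{j\ge0}t^j\cM^j\phi_0$ is continuous and positive on $D_1$. It satisfies $\cM\phi\le\phi/t$ and $\|\phi-\rho\|_1\le\|\phi_0-\rho\|_1$.

We can therefore find such functions $\phi$ converging to $\rho$ almost everywhere, with $\Phi_1^\phi\le\Phi_2^\phi\le t^{-k}$. By Fatou's lemma one of them, which we now fix, admits positive continuous functions $\Phi_1\ge\Phi_1^\phi$ and $\Phi_2\ge\Phi_2^\phi$ on $D_1$ with
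\[
\int\log\Phi_1\,d\mu<-2b,\qquad\int\log\Phi_2\,d\mu<b\kappa/2.
\]

\emph{Step 3: long words.} Let $J$ be large, $J_0=\lfloor\kappa J\rfloor$ and $n=kJ$. Fix $\eps>0$ with $u:=(\chi_d+\eps)/(\chi_1-\eps)\in(0,q)$, and put $\Lambda=e^{(\chi_d+\eps)n}$. For $I=I_1\cdots I_J$ with $I_j\in\Sigma_k$, and $y\in D_1$, write $x_j=f_{I_{j+1}\cdots I_J}(y)$. Let $\cA$ consist of the words $I$ with $\|T_I\|<\Lambda^{-1/u}$, $\|T_I^{-1}\|<\Lambda$ and
\begin{equation}\label{birk}
\prod_{0\le j<J_0}\Phi_1(x_j)\prod_{J_0\le j<J}\Phi_2(x_j)\le e^{-b\kappa J}\qquad\text{for all }y\in D_1.
\end{equation}
By the ergodic theorem, the definition of the $\chi_j$ and uniform continuity, $\sum_{I\in\cA}p_I\ge1/2$ for large $J$. Let $(w_I)$ be the normalization of $(p_I)_{I\in\cA}$.

Put $\delta=\frac12\delta_0C_k^{-J_0}$. By the choice of $\kappa$, we have $n\varrho^n=o(\delta^q)$ as $J\to\infty$. We claim that, for all $x$ and all $P$ with $\|P\|\ge1$,
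\begin{equation}\label{thin}
\sum_{I\in\cA,\ |P(\zeta_I)|<\delta}\cM_I\one_{D_1}(x)\le Ce^{-b\kappa J},
\end{equation}
with $C$ independent of $J$.

Consider a non-zero term, and put $y=f_I^{-1}(x)\in D_1$. By \eqref{cocycle}, $|P(\zeta(I,y))|\le2\delta\|P\|$. Also by \eqref{cocycle}, $\zeta(I,y)$ is an affine function of $\zeta(I_{j+1}\cdots I_J,y)$, and this function depends only on $x,I_1,\dots,I_j$. Let $P_j$ be the composition of $P$ with it, normalized to have norm $1$. For $j<J_0$ we obtain $|P_j(\zeta(I_{j+1}\cdots I_J,y))|\le\delta_0$, and hence $|P_j(\zeta_{I_{j+1}})|\le2\delta_0$.

So, given $I_1,\dots,I_j$, the sum of $\cM_{I_{j+1}}\phi(x_j)/\phi(x_j)$ over the possible next blocks is at most $\Phi_1(x_j)$ if $j<J_0$, and at most $\Phi_2(x_j)$ otherwise. The product of these ratios over $j$ equals $\cM_I\phi(x)/\phi(x)$. Divide it by the left side of \eqref{birk} and sum successively over $I_J,\dots,I_1$; the result is at most $1$. As $\phi$ is bounded above and below on $D_1$, this proves \eqref{thin}.

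\emph{Step 4: transversal tuples.} Call $(i_0,\dots,i_j)\in\cA^{j+1}$ transversal if the $jd$ rows of $A=(\zeta_{i_l}-\zeta_{i_0})_{l=1}^j$ span a parallelepiped of volume at least $\delta^j$. Then the least singular value of $A$ is at least $c\delta^q$. If $j<q$, choose orthonormal vectors $e_1,\dots,e_d\in\ker A$, and let
\[
P(\zeta)=\det\big((\zeta-\zeta_{i_0})e_1,\dots,(\zeta-\zeta_{i_0})e_d\big).
\]
Then $\|P\|\ge1$, and $(i_0,\dots,i_j,i)$ is transversal whenever $|P(\zeta_i)|\ge\delta$.

Fix $J$ large, and then take $\Theta_1$ small. Property (a) holds. Property (b) follows from \eqref{cocycle}, from $n\varrho^n=o(\delta^q)$, and from the uniform bound on the second $\theta$-derivatives of the $f_I^\theta(y)$. Finally, we may assume that $f_i^\theta(D)\subset f_i^{\theta_0}(D_1)$ for $i\in\cA$, and that the determinants vary by a factor at most $2$. Then (c) follows from \eqref{thin}.
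\end{proof}

\section{Some inequalities}\label{S6}

We keep the objects of Proposition \ref{sub}. From now on words are over $\cA$, and $\cL_I=\cL_{i_1}\cdots\cL_{i_n}$, $w_I=w_{i_1}\cdots w_{i_n}$. Constants may depend on the subsystem. The $\theta$-derivatives of $f_I^\theta(y)$ of any fixed order are bounded uniformly in $I$ and $y\in D_1$. Those of $T_I$ are $O(e^{-c|I|})$.

\begin{lem}\label{L2}
Let $\psi=\psi^\theta(y)$ be smooth on $\Theta_1\times\R^d$, vanish for $y\notin D$, and satisfy $\int\psi^\theta\,dy=0$. For every non-negative $\varphi\in C_c^\infty(\Theta_1)$ there are $C,c>0$ such that
\[
A_n:=\int\varphi(\theta)\,\|\cL^n\psi\|_2^2\,d\theta\le Ce^{-cn}.
\]
\end{lem}
\begin{proof}
Put $g=\cL^{n-1}\psi$ and expand $\|\cL g\|_2^2=\sum_{i,i'}\langle\cL_ig,\cL_{i'}g\rangle$. We have
\[
2|\cL_ig\,\cL_{i'}g|\le\cL_i(g^2)\,\cL_{i'}\one_D+\cL_{i'}(g^2)\,\cL_i\one_D.
\]
By symmetry and (c), the non-transversal pairs therefore contribute at most $A_{n-1}/2$ to $A_n$.

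Now let $I,I'$ be words of length $n$ whose first letters form a transversal pair. By Plancherel's theorem and $\int\psi=0$, the inner product $\langle\cL_I\psi,\cL_{I'}\psi\rangle$ equals $(2\pi)^{-d}w_Iw_{I'}$ times
\[
\int_{\R^d}\iint\int_0^1\psi(y)\psi(y')\,(-\mathrm i\,\xi\cdot T_Iy)\,e^{-\mathrm i\xi\cdot(f_I(ty)-f_{I'}(y'))}\,dt\,dy\,dy'\,d\xi .
\]
Multiply by $\varphi$ and integrate in $\theta$ first. By (b), the gradient of the phase has length at least $c|\xi|$. Its higher derivatives are $O(|\xi|)$, and all derivatives of the amplitude are $O(|\xi|e^{-cn})$. Non-stationary phase \cite[Theorem 7.7.1]{Ho} bounds the $\theta$-integral by $Ce^{-cn}(1+|\xi|)^{-d-1}$. Summing over $I$ and $I'$ gives $A_n\le A_{n-1}/2+Ce^{-cn}$, and the lemma follows.
\end{proof}

For $g\ge0$ and $t\ge1$ define
\[
\cB_tg=\max\Big(\prod_{l=0}^q\cL_{i_l}\cL^{t-1}g\Big)^{1/(q+1)},
\]
where the maximum is over transversal tuples $(i_0,\dots,i_q)$, and is zero if there are none. Put $G_n=G_n(\theta)=\sup\cL^n\one_D$.

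\begin{lem}\label{BN}
If $0\le g\le\one_D$, then for all $n,j\ge0$,
\[
\cL^{n+j}g\le2^{-j}G_n\one_D+R_{n,j}g,\qquad\text{where }R_{n,j}g=\#\cA\sum_{t=1}^j\cL^{j-t}\cB_{n+t}g .
\]
\end{lem}
\begin{proof}
The case $j=0$ is clear. For $j\ge1$, fix $x$ and put $h_i=\cL_i\cL^{n+j-1}g(x)$. Choose $i_0$ maximizing $h_i$. Then choose $i_1,\dots,i_q$ successively, each maximizing $h_i$ among the letters that extend the current tuple transversally. Stop if there is no such letter.

Let $\mathcal N$ be the set of letters that fail to extend the tuple at some stage. By (c), $\sum_{i\in\mathcal N}\cL_i\one_D\le1/2$. Every $i\notin\mathcal N$ satisfies $h_i\le h_{i_l}$ for all $l$, so $h_i\le\cB_{n+j}g(x)$. Thus
\[
\cL^{n+j}g(x)\le\sum_{i\in\mathcal N}\cL_i\cL^{n+j-1}g(x)+\#\cA\,\cB_{n+j}g(x),
\]
and we conclude by induction on $j$.
\end{proof}

The next estimate is the source of the gain in the bootstrap. For $E\subset\R^M\times\R^d$, write $E^\theta$ for its section at $\theta$.

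\begin{lem}\label{multi}
Let $0<r<1$ and $E\subset\Theta_1\times D_1$. Suppose that $E^\theta$ is constant on each cube of a grid of mesh $r$ in $\R^M$, and that $|E^\theta|\le\kappa$ for all $\theta$. If $t\ge u\log_\Lambda(1/r)$, then
\[
\int_{\Theta_1}\int(\cB_t\one_{E^\theta})^{q+1}\,dx\,d\theta\le C\kappa^{q+1}.
\]
\end{lem}
\begin{proof}
Fix words $I_0,\dots,I_q$ of length $t$ whose first letters form a transversal tuple. Fix a slice $\Theta_1\cap(\theta_1+U)$. It suffices to bound the integral of $\prod_l\cL_{I_l}\one_{E^\theta}(x)$, over $x$ and over $\theta$ in the slice, by $C\kappa^{q+1}\prod_lw_{I_l}$.

By (b), for each choice of $y_0,\dots,y_q\in D_1$ the map $\Psi$ is bi-Lipschitz on the slice, with uniform constants. By (a), $\|T_{I_l}\|\le r$, so changing the $y_l$ changes $\Psi$ by $O(r)$. The integrand vanishes unless $\Psi(\theta)=0$ for some choice of the $y_l$. Hence only $O(1)$ cubes of the grid contribute.

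Consider the map $(\theta,x)\mapsto(y_l)_{l=0}^q$, where $y_l=(f_{I_l}^\theta)^{-1}(x)$, on the set where all $y_l\in D_1$. It is injective, because $\Psi$ is injective for fixed $(y_l)$. Its Jacobian has absolute value
\[
|\det\partial_U\Psi|\prod_l|\det T_{I_l}|^{-1}\ge c\prod_l|\det T_{I_l}|^{-1}.
\]
Changing variables, each cube contributes at most $C\kappa^{q+1}\prod_lw_{I_l}$.
\end{proof}

\section{The proofs of The orem \ref{main} and Corollary \ref{cor}}\label{S7}

Let $\Theta$ be the closed ball concentric with $\Theta_1$ and of half its radius. The sequence $G_n$ is submultiplicative, and $G_n\ge1$ because $\cL$ preserves integrals. Hence
\[
G_n(\theta)=e^{\beta n+o(n)},\qquad\text{with }\beta=\beta(\theta)\ge0.
\]

Let $(E_\ell)_{\ell\ge1}$ be a sequence of Borel subsets of $\Theta\times D$. Call it \emph{$\gamma$-sparse} if, for some $\eta\in(0,1)$, the $\eta^\ell$-neighbourhood of $E_\ell$ in $\R^M\times\R^d$ has measure $O(\eta^{\gamma\ell})$. Call it \emph{avoided} if there are $c>0$ and integers $n_\ell=O(\ell)$ such that, for almost every $\theta\in\Theta$,
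\[
\sup\cL^{n_\ell}\one_{E_\ell^\theta}\le e^{\beta n_\ell-c\ell}\qquad\text{for all large }\ell.
\]

\begin{pro}\label{boot}
For every $\gamma>0$, every $\gamma$-sparse sequence is avoided.
\end{pro}
\begin{proof}
If $\gamma>d$, the parameters with $E_\ell^\theta\ne\emptyset$ have measure $O(\eta^{(\gamma-d)\ell})$. By the Borel--Cantelli lemma, $E_\ell^\theta$ is eventually empty for almost every $\theta$.

Since $u<q$, we may fix $1<\lambda<(q+1)/(u+1)$. It remains to prove the assertion for $\gamma$, assuming it for $\lambda\gamma$. Let $(E_\ell)$ be $\gamma$-sparse, let $\eps>0$ be small, and let $\ell$ be large.

\emph{Step 1: small sections.} Put $r=\eta^\ell/(4\sqrt{M+d})$. Let $\widetilde E$ be the union of the cubes of a grid of mesh $r$ in $\R^M\times\R^d$ that meet the $r$-neighbourhood of $E_\ell$. Then $\widetilde E\subset\Theta_1\times D_1$ and $|\widetilde E|=O(r^\gamma)$.

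The parameter cubes over which $|\widetilde E^\theta|>r^{\gamma-\eps}$ have total measure $O(r^\eps)$. Delete the part of $\widetilde E$ lying over these cubes, and the part of $E_\ell$ lying over their $r$-neighbourhoods. By the Borel--Cantelli lemma, for almost every $\theta$ this changes $E_\ell^\theta$ for only finitely many $\ell$. Now $\widetilde E$ contains the $r$-neighbourhood of $E_\ell$, and all its sections have measure at most $r^{\gamma-\eps}$.

\emph{Step 2: a sparser sequence.} Put $n=\lceil u\log_\Lambda(1/r)\rceil$, $j=\lceil\eps\ell\rceil$ and
\[
E'_\ell=\{(\theta,x)\in\Theta\times D:\ R_{n,j}\one_{E_\ell^\theta}(x)>r^\eps\}.
\]
Let $r'=c'r\Lambda^{-n-j}$, with $c'$ a small constant, and let $(\theta',x')$ be within $r'$ of $(\theta,x)$. Suppose that $|I|=n+j$ and $y=(f_I^\theta)^{-1}(x)\in E_\ell^\theta$. By (a),
\[
|(f_I^{\theta'})^{-1}(x')-y|\le\Lambda^{n+j}|x'-f_I^{\theta'}(y)|\le r/2,
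\]
so $(f_I^{\theta'})^{-1}(x')\in\widetilde E^{\theta'}$. Also $|\det T_I|$ changes by a factor at most $2$. The quantity $R_{n,j}g(x)$ is a non-decreasing function of the numbers $\cL_Ig(x)$, $|I|=n+j$, and is homogeneous of degree one in them. Therefore $R_{n,j}\one_{\widetilde E^{\theta'}}(x')>r^\eps/2$ throughout the $r'$-neighbourhood of $E'_\ell$.

The norm of $\cL$ on $L^{q+1}(\R^d)$ is bounded uniformly on $\Theta_1$. By Lemma \ref{multi} and Markov's inequality, this neighbourhood has measure at most
\[
C^j\,r^{(q+1)(\gamma-2\eps)}.
\]
Put $\eta'=\eta^{1+u}\Lambda^{-2\eps}$, so that $(\eta')^\ell\le r'$ for large $\ell$. Since $\lambda(1+u)<q+1$, the last display is $O((\eta')^{\lambda\gamma\ell})$ if $\eps$ is small enough. Thus $(E'_\ell)$ is $\lambda\gamma$-sparse. By assumption it is avoided, say with constant $c$ and times $n'=n'_\ell$.

\emph{Step 3.} By Lemma \ref{BN},
\[
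\cL^{n+j}\one_{E_\ell^\theta}\le(2^{-j}G_n+r^\eps)\one_D+G_{n+j}\one_{(E'_\ell)^\theta}.
\]
Applying $\cL^{n'}$ gives, for almost every $\theta$,
\[
\sup\cL^{n'+n+j}\one_{E_\ell^\theta}\le e^{\beta(n'+n+j)+o(\ell)}\big(2^{-j}+r^\eps+e^{-c\ell}\big).
\]
Hence $(E_\ell)$ is avoided.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{jets}, Proposition \ref{sub} applies at almost every $\theta_0$ satisfying the hypotheses. Countably many of the resulting balls $\Theta$ cover these points. So it is enough to prove \eqref{cover} for almost every $\theta$ in one such ball.

Let $\psi$ be as in Lemma \ref{L2}. Apply that lemma with $\varphi=1$ near $\Theta$, and with the resulting $c$ set
\[
E_\ell=\{(\theta,x)\in\Theta\times D:\ |\cL^\ell\psi(x)|>e^{-c\ell/4}\}.
\]
The function $\cL^\ell\psi$ is Lipschitz in $(\theta,x)$ with constant at most $C^\ell$. So, for a small $\eta$, it exceeds $\frac12e^{-c\ell/4}$ in absolute value on the $\eta^\ell$-neighbourhood of $E_\ell$. This neighbourhood therefore has measure $O(e^{-c\ell/2})$, and $(E_\ell)$ is avoided by Proposition \ref{boot}.

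Apply $\cL^{n_\ell}$ to the inequality $|\cL^\ell\psi|\le e^{-c\ell/4}\one_D+CG_\ell\one_{E_\ell^\theta}$. We get $\|\cL^{n_\ell+\ell}\psi\|_\infty\le e^{\beta(n_\ell+\ell)-c_1\ell}$ for some $c_1>0$. Given a large $n$, choose $\ell$ proportional to $n$ with $n_\ell+\ell\le n$, and bound the remaining iterates by $G_{n-n_\ell-\ell}$. This yields $c_2>0$ such that, for almost every $\theta\in\Theta$,
\begin{equation}\label{decay}
\|\cL^n\psi\|_\infty\le e^{(\beta-c_2)n}\qquad\text{for all large }n.
\end{equation}

Choose a smooth probability density $\phi$, supported in $\operatorname{int}D$ and positive on $\bigcup_if_i^\theta(D)$ for all $\theta\in\Theta$. Then $\cL\one_D\le C\phi$. Taking $\psi=\cL\phi-\phi$ in \eqref{decay} and telescoping, we get
\[
G_{n+1}\le C\|\cL^n\phi\|_\infty\le C'\sum_{t\le n}e^{(\beta-c_2)t}.
\]
This forces $\beta=0$. So, for almost every $\theta\in\Theta$, the functions $\cL^n\phi$ converge uniformly to a continuous probability density $\rho_*$.

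For each open ball $B\subset D$ with rational centre and radius, choose a smooth probability density $\phi_B$ supported in $B$. By \eqref{decay} with $\psi=\phi_B-\phi$, for almost every $\theta$ we have $\cL^n\phi_B\to\rho_*$ uniformly, for all these balls at once. Choose one with $\overline B\subset\{\rho_*>0\}$. For large $n$, the function $\cL^n\phi_B$ is positive on $\overline B$. It vanishes outside $\bigcup_{I\in\cA^n}f_I(B)$, so \eqref{cover} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The maximum of $H-\chi$ over probability vectors is $\log\sum_i|\det T_i|$. So if $\sum_i|\det T_i|>1$, then $H>\chi$ for some positive rational vector $p$. There are countably many such vectors, so by Theorem \ref{main} it suffices to check that $\chi_d<q\chi_1$ for this $p$.

Under (i), we have $\chi<H\le\log m\le(md+m-2)\chi_1$. Hence
\[
\chi_d\le\chi-(d-1)\chi_1<(md+m-d-1)\chi_1=q\chi_1 .
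\]
Under (ii), we have $\chi_d\le\sum_ip_i\log\|T_i^{-1}\|<-q\sum_ip_i\log\|T_i\|\le q\chi_1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} G. Alberti and A. Marchese, On the differentiability of Lipschitz functions with respect to measures in the Euclidean space, \emph{Geom. Funct. Anal.} 26 (2016).
\bibitem{BR} B. B\'ar\'any and M. Rams, Smoothness of random self-similar measures on the line and the existence of interior points, arXiv:2412.06008.
\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, Self-testing/correcting with applications to numerical problems, \emph{J. Comput. System Sci.} 47 (1993).
\bibitem{BD} C. Bonatti and L. J. D\'iaz, Persistent nonhyperbolic transitive diffeomorphisms, \emph{Ann. of Math.} 143 (1996).
\bibitem{BG} J. Bourgain and L. Guth, Bounds on oscillatory integral operators based on multilinear estimates, \emph{Geom. Funct. Anal.} 21 (2011).
\bibitem{DJK} K. Dajani, K. Jiang and T. Kempton, Self-affine sets with positive Lebesgue measure, \emph{Indag. Math.} 25 (2014).
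\bibitem{DSSS} M. Dekking, K. Simon, B. Sz\'ekely and N. Szekeres, The interior of randomly perturbed self-similar sets on the line, arXiv:2305.00246.
\bibitem{DM} G. De Philippis, A. Marchese, A. Merlo, A. Pinamonti and F. Rindler, On the converse of Pansu's theorem, \emph{Arch. Ration. Mech. Anal.} 249 (2025).
\bibitem{DR} G. De Philippis and F. Rindler, On the structure of $\mathcal A$-free measures and applications, \emph{Ann. of Math.} 184 (2016).
\bibitem{Fa} K. J. Falconer, The Hausdorff dimension of self-affine fractals, \emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988).
\bibitem{FF} D.-J. Feng and Z. Feng, Typical self-affine sets with non-empty interior, arXiv:2209.09126.
\bibitem{GM} I. Ya. Gol'dsheid and G. A. Margulis, Lyapunov indices of a product of random matrices, \emph{Russian Math. Surveys} 44 (1989).
\bibitem{HS} K. G. Hare and N. Sidorov, On a family of self-affine sets: topology, uniqueness, simultaneous expansions, \emph{Ergodic Theory Dynam. Systems} 37 (2017).
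\bibitem{HR} M. Hochman and A. Rapaport, Hausdorff dimension of planar self-affine sets and measures with overlaps, \emph{J. Eur. Math. Soc.} 24 (2022).
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{Hu} J. E. Hutchinson, Fractals and self-similarity, \emph{Indiana Univ. Math. J.} 30 (1981).
\bibitem{JPS} T. Jordan, M. Pollicott and K. Simon, Hausdorff dimension for randomly perturbed self affine attractors, \emph{Comm. Math. Phys.} 270 (2007).
\bibitem{LPZ} J. Li, W. Pan and Z. Zhang, Dimension of affine iterated function systems on $\R^d$, arXiv:2610.15485.
\bibitem{MY} C. G. Moreira and J.-C. Yoccoz, Stable intersections of regular Cantor sets with large Hausdorff dimensions, \emph{Ann. of Math.} 154 (2001).
\bibitem{SSS} S. Saglietti, P. Shmerkin and B. Solomyak, Absolute continuity of non-homogeneous self-similar measures, \emph{Adv. Math.} 335 (2018).
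\bibitem{Sh} P. Shmerkin, Overlapping self-affine sets, \emph{Indiana Univ. Math. J.} 55 (2006).
\bibitem{So} B. Solomyak, Measure and dimension for some fractal families, \emph{Math. Proc. Cambridge Philos. Soc.} 124 (1998).
\bibitem{Ta} Y. Takahashi, On the interior of projections of planar self-similar sets, arXiv:1807.11801.
\bibitem{Ts} M. Tsujii, Fat solenoidal attractors, \emph{Nonlinearity} 14 (2001).
\end{thebibliography}
\end{document}
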